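\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\L}{\mathcal L}

\begin{document}

\begin{abstract}
The rational blow-down of Fintushel and Stern trades a linear plumbing $C_n$ for a rational homology ball $B_n$, and Symington made this surgery symplectic. Khodorovskiy proved that the reverse surgery can be done in any symplectic $4$-manifold containing a certain Lagrangian $2$-complex. We give a short proof of her theorem. One explicit substitution makes the complex standard near its singular circle, translating a circle in the plane identifies its neighborhood with $B_n$, and the order of an Euler class matches the contact boundaries of $B_n$ and $C_n$.
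\end{abstract}

\title{A Short Proof of the Symplectic Rational Blow-up Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The rational blow-down goes back to a 1997 paper of Fintushel and Stern \cite{FS}. For $n\geq 2$, let $C_n$ be the linear plumbing of $n-1$ spheres with squares $-(n+2),-2,\dots,-2$. Its boundary is the lens space $L(n^2,n-1)$, where $L(p,q)$ denotes $-p/q$ surgery on the unknot. This lens space also bounds a rational homology ball $B_n$ \cite{CH}, and the surgery replaces $C_n$ by $B_n$. A year later, Symington \cite{Sy} showed that the result is symplectic when the spheres are.

In 2013, Khodorovskiy \cite{Kh} found the two-dimensional data needed to go in the other direction. Her \emph{Lagrangian core} $\L_{n,1}$, now usually called a pinwheel, is a Lagrangian disk whose boundary covers a circle $n$ times. For $n=2$ the basic example is a Lagrangian $\R P^2$. The subject of this paper is her main theorem.

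\begin{thmA}[Khodorovskiy; Theorem~\ref{t:main}]
Let $(X,\omega)$ be a symplectic $4$-manifold containing a Lagrangian core $\L_{n,1}$, and let $(B_n,\omega_n)$ and $(C_n,\omega_n')$ be the Stein domains of section~\ref{s:bncn}. Then $(B_n,\lambda\omega_n)$ embeds symplectically in $(X,\omega)$ for all small $\lambda>0$. There are also $0<\lambda_0<\lambda$, $\mu>0$ and a symplectic gluing map $\phi$ for which
\[
(X',\omega')=\big((X,\omega)-(B_n,\lambda_0\omega_n)\big)\cup_\phi (C_n,\mu\omega_n')
\]
is a symplectic $4$-manifold, the \textbf{symplectic rational blow-up} of $X$.
\end{thmA}

We keep the general plan of \cite{Kh} and its local model near the singular circle. The three steps that carry the work are done differently.
\begin{enumerate}[(1)]
\item In \cite{Kh} the core is made standard near its circle by a Hamiltonian flow on an $n$-fold cover, which must be cut off and projected down. We encode the collar of the disk as a closed $1$-form and pull it back by a map that collapses a thinner collar. The new disk is given by a formula, and its sheets stay apart by convexity.
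\item The attaching knot of the resulting handlebody is the Legendrian lift of a round circle in $\C$. Translating that circle off the origin produces the Stein diagram of $B_n$, with no diagram moves.
\item In \cite{Kh} the contact boundaries are matched by computing Gompf's $\Gamma$-invariant on three manifolds, for every spin structure, and following it through two sequences of Kirby moves. We only observe that the Euler class of $\partial B_n$ has order $n$.
\end{enumerate}
The results we quote are Weinstein's neighborhood theorems, basic facts about Stein handlebodies, the smooth type of $\partial B_n$, and the Giroux--Honda classification. All of these are also used in \cite{Kh}.

Several ingredients have close relatives in the literature. Lekili and Maydanskiy \cite{LM} identified $B_n$ with a quotient of a Milnor fiber. Evans and Smith \cite{ES} view the core as the skeleton of $B_n$, as we do, and show that $c_1(B_n)$ is primitive. Both \cite{ES} and \cite{ABH} refer to \cite{Kh} for the neighborhood theorem, and an appendix of \cite{ABH} revisits the definition of a core. Cores that are already standard near their circle are also covered by the stratified neighborhood theorem of \cite{KTZ}. For an almost toric account of the surgery on an embedded ball, see \cite{Ev}. Step (3) is a simpler variant, for this family, of the proofs that only universally tight lens spaces bound symplectic rational balls; these use coverings \cite[Proposition A.1]{GS} or the $d_3$-invariant \cite{Fo}. The last step is the usual gluing along convex boundaries \cite{Et}.

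Section~\ref{s:back} fixes notation and states the standard facts we need. Section~\ref{s:main} defines the cores and proves Theorem A, apart from step (3), which is carried out in section~\ref{s:contact}.

\section{Background}\label{s:back}

\subsection{Description of $S^1\times D^3$}\label{s:N}
Let $S^1=\R/2\pi\Z$. On $M=S^1\times\R\times\C$ use coordinates $(\theta,x,z)$ with $z=se^{i\psi}$, and put
\[
\beta=\tfrac12 s^2\,d\psi-x\,d\theta,\qquad \omega_0=d\beta=d\theta\wedge dx+s\,ds\wedge d\psi .
\]
The Liouville flow of $\beta$ is $(\theta,x,z)\mapsto(\theta,e^{\tau}x,e^{\tau/2}z)$. The domain $N=\{x^2+|z|^2\le1\}$ is the standard union of a $0$-handle and a $1$-handle. A Legendrian knot in $\partial N-\{z=0\}$ is drawn by its front in the $(\theta,\psi)$-torus. If the front misses some circle $\{\psi=\mathrm{const}\}$, then cutting along a circle $\{\theta=\mathrm{const}\}$ gives a diagram in Gompf's standard form \cite[\S2]{Go}. The symmetry $(\theta,x,z)\mapsto(-\theta,-x,z)$ preserves $(N,\beta)$ and reflects fronts from left to right.

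\subsection{Review of Liouville domains and neighborhood theorems}\label{s:review}
Contact structures are cooriented throughout, and contactomorphisms preserve coorientations.

Let $(V,\omega)$ be a Liouville domain with completion $\widehat V$ and boundary contact form $\alpha$. We write $V(\lambda)\subset\widehat V$ for the image of $V$ under the time-$\log\lambda$ Liouville flow; it is a copy of $(V,\lambda\omega)$. The \emph{skeleton} is $\bigcap_{\lambda>0} V(\lambda)$. By compactness, the backward flow carries any compact subset of $\widehat V$ into any given neighborhood of the skeleton. The complement of the skeleton is the symplectization $\big((0,\infty)\times\partial V,\,d(\rho\alpha)\big)$, which meets $V(\lambda)$ in $\{\rho\le\lambda\}$.

We use the following standard facts.
\begin{enumerate}[(F1)]
\item A Legendrian diagram defines a Stein domain, which is deformation equivalent to the Weinstein handlebody on the same link. Up to deformation, it depends only on the Legendrian isotopy class of the link. Deformation equivalent Liouville domains have symplectomorphic completions. See \cite{We2} and \cite[Chapters 11--13]{CE}.
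\item The contact boundary of a Stein domain is tight \cite{El}, and its Euler class is the restriction of $c_1$. The class $c_1$ is represented by the cocycle whose value on each $2$-handle is the rotation number of its attaching knot \cite[Proposition 2.3]{Go}.
\item An embedded circle $\gamma$ in a symplectic $4$-manifold has a neighborhood symplectomorphic to a neighborhood of $S^1\times\{0\}\subset M$. This chart can be chosen to induce any given orientation of $\gamma$ and any given symplectic trivialization of $T\gamma^{\omega}/T\gamma$ \cite{We1}.
\item A Lagrangian embedding $\ell$ of a surface $\Delta$ extends to a symplectic embedding $E$ of a neighborhood of the zero section of $T^*\Delta$ \cite{We1}. The usual proof \cite[\S3.4]{MS} takes the normal exponential map of a compatible almost complex structure $J$ and corrects it by Moser's method, using the fiberwise radial primitive. The germ of this $E$ at $p\in\Delta$ therefore depends only on the germ of $\ell$ at $p$ and the germs of $\omega$ and $J$ at $\ell(p)$.
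\end{enumerate}

\subsection{Description of the Stein domains $B_n$ and $C_n$}\label{s:bncn}
These are the domains of \cite[\S2.3]{Kh}. The forms $\omega_n$ and $\omega'_n$ may come from any defining plurisubharmonic functions.

The diagram of $(B_n,\omega_n)$ has one $1$-handle and one knot $K_n$. The front of $K_n$ consists of two arcs joined at two cusps. The first arc is a spiral that passes $n$ times over the $1$-handle without crossing itself. The second runs backwards inside the box from one end of the spiral to the other, crossing each of the $n-1$ intermediate strands once. The two mirror-image ways of drawing this front give the same domain, by the symmetry in section~\ref{s:N}. The crossings are negative and the two cusps are traversed in the same vertical direction, so
\[
tb(K_n)=-n,\qquad rot(K_n)=\pm1 .
\]
As an oriented smooth manifold, $\partial B_n$ is $L(n^2,n-1)$; see \cite{CH,FS} and, for this diagram, \cite[\S3]{LM}.

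The diagram of $(C_n,\omega_n')$ is a linear chain of Legendrian unknots $\Lambda_1,\dots,\Lambda_{n-1}$ in $S^3$, with
\begin{equation}\label{e:chain}
tb(\Lambda_1)=-n-1,\quad rot(\Lambda_1)=r,\qquad tb(\Lambda_i)=-1,\quad rot(\Lambda_i)=0\quad(i\ge2),
\end{equation}
and $r=-n$.

\section{The main theorem}\label{s:main}

\subsection{Lagrangian cores}
For an embedded circle $\gamma\subset(X,\omega)$, let $P\to\gamma$ be the bundle of oriented Lagrangian planes containing $T\gamma$. Once $\gamma$ is oriented, $P$ is the circle bundle of rays in $T\gamma^\omega/T\gamma$.

\begin{defn}[{\cite[Definition 3.1]{Kh}}]\label{d:core}
A \emph{Lagrangian core} $\L_{n,q}$ is a smooth Lagrangian immersion $\L\colon D\to X$ of the closed disk such that:
\begin{enumerate}[(i)]
\item $\L$ embeds the interior of $D$;
\item $\L|_{\partial D}$ is an $n$-fold covering of an embedded circle $\gamma$;
\item the map $\widehat\L\colon\partial D\to P$, $p\mapsto \L_*T_pD$, has degree $q$ in the fiber direction, for some trivialization of $P$;
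\item $\widehat\L$ is injective.
\end{enumerate}
\end{defn}

Changing the trivialization changes $q$ by an arbitrary multiple of $n$. Reversing the orientations of $\gamma$ and $\partial D$ changes its sign, so orientation conventions play no role. The image of the interior misses $\gamma$: each point of $\gamma$ is a limit of images of interior points tending to $\partial D$, and an interior preimage would contradict (i).

\subsection{Statement of the theorem, and the standard neighborhood}

\begin{thm}\label{t:main}
If $(X,\omega)$ contains a Lagrangian core $\L_{n,1}$, then $(B_n,\lambda\omega_n)$ embeds symplectically in $(X,\omega)$ for all small $\lambda>0$. Moreover, there are $0<\lambda_0<\lambda$, $\mu>0$ and a symplectomorphism $\phi$ between collars such that
\[
(X',\omega')=\big((X,\omega)-(B_n,\lambda_0\omega_n)\big)\cup_\phi (C_n,\mu\omega_n')
\]
is a symplectic $4$-manifold.
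\end{thm}

We begin the proof by building a model. Define
\begin{equation}\label{e:model}
\L_0(t,s)=\Big(nt,\ \frac{s^2}{2n},\ se^{it}\Big)\in M,\qquad t\in S^1,\ s\ge0 .
\end{equation}
The image is invariant under the Liouville flow and $\L_0^*\beta=0$, so the image meets $\partial N$ in a Legendrian knot $K$. Let $W$ be obtained from $N$ by attaching a Weinstein $2$-handle along $K$. The Liouville field has one zero in the handle, whose stable manifold consists of the Lagrangian core disk of the handle and the backward trajectories through $K$. The skeleton $S$ of $W$ is the union of this stable manifold with $S^1\times\{0\}$. Thus $S$ is the image of a Lagrangian core $\L_0\colon D\to W$, given by \eqref{e:model} on a collar of $\partial D$.

The next two lemmas place a neighborhood of $S$ inside $X$.

\begin{lemma}\label{l:straight}
Any core $\L=\L_{n,1}$ can be changed, inside an arbitrarily small neighborhood of $\gamma$, to a core $\L^\sharp$ that is given near $\partial D$ by \eqref{e:model}, in a chart as in \textup{(F3)} and suitable collar coordinates $(t,s)$.
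\end{lemma}

\begin{lemma}\label{l:nbhd}
There is a symplectic embedding of a neighborhood of $S\subset W$ into $X$ that takes $S$ to $\L^\sharp(D)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:straight}]
Choose the chart (F3) so that $\widehat\L$ has degree $n$ in the $\theta$-direction and degree $1$ in the fiber. Near $\partial D$ write $\theta\circ\L=nt$ with $t\in S^1$, and $z\circ\L=uh$, where $u\geq 0$ is a defining function of $\partial D$ and $h$ is smooth. Along $\partial D$ the tangent plane is Lagrangian and contains $\partial_\theta$, so it lies in $\ker dx$. Since $\L$ is an immersion, $h\ne0$ there, and $h/|h|$ is the fiber component of $\widehat\L$. Hence $t$ and $s=u|h|$ are smooth coordinates on a collar of $\partial D$, and
\begin{equation}\label{e:collar}
\L(t,s)=\Big(nt,\ \frac{s^2}{2n}+y(t,s),\ se^{i(t+g(t,s))}\Big),\qquad y(t,0)=0,
\end{equation}
for smooth real functions $y$ and $g$ on the collar. The rest of the disk stays away from $\gamma$, so we may shrink the chart until its preimage under $\L$ lies in this collar.

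Any map of the form \eqref{e:collar} pulls $\omega_0$ back to $(n\,\partial_sy-s\,\partial_tg)\,dt\wedge ds$. It is therefore Lagrangian exactly when the form
\[
\eta=ny\,dt+sg\,ds
\]
is closed. The model \eqref{e:model} is the case $\eta=0$.

Next we record how far apart the sheets are. For $0<k<n$ put
\[
d_k(t,s)=g(t+2\pi k/n,s)-g(t,s).
\]
By (iv), the function $2\pi k/n+d_k(t,0)$ takes no value in $2\pi\Z$. Its mean over $t$ is $2\pi k/n$, so all its values lie in $(0,2\pi)$. By convexity the same holds for $2\pi k/n+c\,d_k(t,0)$ with $0\le c\le1$. By compactness, for every small $\epsilon>0$ and all $k$ and $t$,
\begin{equation}\label{e:apart}
0<\frac{2\pi k}{n}+c\,d_k(t,s)<2\pi\qquad\text{for }\ 0\le c\le1+\epsilon,\quad 0\le s\le\epsilon .
\end{equation}

Choose a smooth function $\sigma$ on $[0,\epsilon]$ with $\sigma=0$ near $0$, $\sigma(s)=s$ near $\epsilon$, $0\le\sigma(s)\le s$ and $0\le\sigma'\le1+\epsilon$. Define $\L^\sharp$ on $\{s\le\epsilon\}$ by pulling $\eta$ back under $(t,s)\mapsto(t,\sigma(s))$. Explicitly, replace $y$ and $g$ in \eqref{e:collar} by
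\[
y^\sharp(t,s)=y(t,\sigma(s)),\qquad g^\sharp(t,s)=c(s)\,g(t,\sigma(s)),\qquad\text{where } c(s)=\frac{\sigma(s)\sigma'(s)}{s}.
\]
Elsewhere set $\L^\sharp=\L$. For small $\epsilon$ the new piece lies in the chart. It is Lagrangian, because the pullback of a closed form is closed. It equals $\L$ near $s=\epsilon$ and $\L_0$ near $s=0$. It is immersed, since $(\theta,|z|)=(nt,s)$.

It remains to check injectivity on the interior. The new piece has $|z|\le\epsilon$, while the rest of the disk has $|z|>\epsilon$ wherever it meets the chart. Two distinct points of the new piece with equal $\theta$ and equal $|z|>0$ have the form $(t,s)$ and $(t+2\pi k/n,s)$. The arguments of their $z$-coordinates differ by $2\pi k/n+c(s)\,d_k(t,\sigma(s))$. Since $0\le c(s)\le1+\epsilon$, this lies in $(0,2\pi)$ by \eqref{e:apart}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nbhd}]
Use the chart to identify a neighborhood of $S^1\times\{0\}$ in $W$ with a neighborhood of $\gamma$ in $X$. Reparametrize $\L_0$ so that $\L_0=\L^\sharp$ near $\partial D$, and choose compatible almost complex structures on $W$ and $X$ that agree near $\gamma$. Applying (F4) to $\L_0$ and $\L^\sharp$ on the interior of $D$ gives maps $E_0$ and $E^\sharp$.

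By the locality in (F4), for small $a>0$ the map $E^\sharp\circ E_0^{-1}$ is the identity near the circle $\L_0(\{s=a\})$. This circle is the intersection of the compact sets $\L_0(\{s\le a\})$ and $\L_0(D-\{s<a\})$. Take the identity near the first set and $E^\sharp\circ E_0^{-1}$ near the second. These patch to a symplectic immersion $\Phi$ of a neighborhood of $S$, with $\Phi\circ\L_0=\L^\sharp$. As $\Phi$ is injective on the compact set $S$, it embeds a smaller neighborhood.
\end{proof}

\subsection{Identifying the model with $B_n$}

\begin{lemma}\label{l:front}
The completions $\widehat W$ and $\widehat B_n$ are symplectomorphic.
\end{lemma}

\begin{proof}
By (F1) it is enough to find a Legendrian isotopy from $K$ to a knot with the front described in section~\ref{s:bncn}. The coordinate $w=z/\sqrt x$ identifies $\partial N\cap\{x>0\}$ with $S^1\times\C$. We have $\arg w=\psi$, and the contact structure is
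\[
d\theta=\tfrac12|w|^2\,d\psi .
\]
So along a Legendrian curve, $\theta$ measures the signed area swept out by $w$. In particular, every circle in $\C$ enclosing area $2\pi n$ lifts to a Legendrian knot. By \eqref{e:model}, $K$ is a lift of the circle $|w|^2=2n$. Translate this circle until the origin lies just outside it. The lifts form a Legendrian isotopy.

Now $\psi$ ranges over an interval of length less than $\pi$, so the front is in standard form. The two tangent rays from the origin give two cusps, and they divide the circle into a far arc and a near arc. Let $b$ be the area between the origin and the near arc, which is as small as we like. Along the far arc, $\psi$ increases and $\theta$ increases by $2\pi n+b$; this is the spiral. Along the near arc, $\psi$ decreases and $\theta$ decreases by $b$; this is the returning arc. At a given value of $\psi$, the $\theta$-coordinates of the two arcs differ by the area of the part of the disk with smaller argument. This area increases strictly from $0$ to $2\pi n$. Hence the arcs cross exactly $n-1$ times, once on each intermediate strand.
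\end{proof}

Identify $\widehat B_n$ with $\widehat W$ by Lemma~\ref{l:front}, and take $R$ so large that $S$ lies in the interior of $B_n(R)$. For all large $T$, the time-$(-T)$ Liouville flow of $\widehat W$ carries $B_n(R)$ into the domain of $\Phi$. Composing with $\Phi$ embeds $(B_n,\lambda\omega_n)$ in $X$, with $\lambda=Re^{-T}$. The flow preserves $S$, so the image is a neighborhood of $\L^\sharp(D)$. This proves the first assertion of Theorem~\ref{t:main}.

\subsection{Gluing along the contact boundaries}
The following proposition is proved in section~\ref{s:contact}.

\begin{prop}\label{p:contact}
The contact boundaries of $(B_n,\omega_n)$ and $(C_n,\omega_n')$ are contactomorphic.
\end{prop}

Let $\alpha$ and $\alpha'$ be the two contact forms, and let $\kappa\colon\partial B_n\to\partial C_n$ be a contactomorphism, so that $\kappa^*\alpha'=f\alpha$ with $f>0$. Then
\[
\phi(\rho,p)=\big(\rho/f(p),\ \kappa(p)\big)
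\]
is a symplectomorphism between the symplectizations. Regard $B_n(\lambda)$ as a subset of $X$. Choose $\mu>0$, and then $\lambda_0>0$, so that $\lambda_0<\mu f<\lambda$ on $\partial B_n$. The set $\{\lambda_0<\rho\le\mu f\}$ is a collar of the inner end of $X-B_n(\lambda_0)$, and $\phi$ maps it onto a collar of the boundary of $C_n(\mu)$. Gluing by $\phi$ amounts to cutting $X$ along the hypersurface $\{\rho=\mu f\}$ and replacing the inside by $C_n(\mu)$. Since $\phi$ is symplectic on both sides of this hypersurface, the result is a symplectic manifold $(X',\omega')$. This completes the proof of Theorem~\ref{t:main}. \qed

\section{Proof of Proposition~\ref{p:contact}}\label{s:contact}

For $L(n^2,n-1)$, the classification of tight contact structures reads as follows.

\begin{thm}[Giroux \cite{Gi}, Honda \cite{Ho}]\label{t:GH}
For each $r\in\{-n,-n+2,\dots,n\}$, choose an oriented Legendrian chain with the invariants \eqref{e:chain}, and let $\xi_r$ be the contact structure obtained by Legendrian surgery on it. Every positive tight contact structure on $L(n^2,n-1)$ is isotopic to one of the $\xi_r$.
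\end{thm}

For $r=-n$ we choose the chain defining $C_n$. For $r=n$ we choose the same chain with all orientations reversed. Legendrian surgery does not depend on the orientation of the link, so both $\xi_{-n}$ and $\xi_n$ are contactomorphic to the boundary of $C_n$.

Let $\xi$ be the contact structure on $\partial B_n$. It is tight by (F2), so it is contactomorphic to some $\xi_r$. We must show that $r=\pm n$.

The $2$-handle of $B_n$ runs $n$ times over the $1$-handle, so $H_2(B_n;\Z)=0$ and $H^2(B_n;\Z)=\Z/n$. By (F2), $c_1(B_n)=rot(K_n)=\pm1$ generates the latter group. Restriction to the boundary is injective, because $H^2(B_n,\partial B_n;\Z)\cong H_2(B_n;\Z)=0$. Hence $e(\xi)$ has order exactly $n$.

Again by (F2), $e(\xi_r)$ is Poincar\'e dual to $r$ times the meridian of $\Lambda_1$. This meridian generates $H_1(L(n^2,n-1);\Z)=\Z/n^2$, since the surgery relations express each meridian of the chain in terms of the preceding ones. So $r$ has order $n$ in $\Z/n^2$, and is thus a nonzero multiple of $n$. As $|r|\le n$, we conclude that $r=\pm n$. \qed

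\begin{thebibliography}{ABH}

\bibitem[ABH]{ABH} N. Adaloglou, G. Bargall\'o i G\'omez and J. Hauber, \emph{The nearby Lagrangian conjecture for pinwheels}, arXiv:2605.22473.

\bibitem[CH]{CH} A. Casson and J. Harer, \emph{Some homology lens spaces which bound rational homology balls}, Pacific J. Math. 96 (1981).

\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

\bibitem[El]{El} Y. Eliashberg, \emph{Filling by holomorphic discs and its applications}, in Geometry of low-dimensional manifolds 2, LMS Lecture Note Series 151, 1990.

\bibitem[Et]{Et} J. Etnyre, \emph{Symplectic convexity in low-dimensional topology}, Topology Appl. 88 (1998).

\bibitem[Ev]{Ev} J. D. Evans, \emph{Lectures on Lagrangian torus fibrations}, arXiv:2110.08643.

\bibitem[ES]{ES} J. D. Evans and I. Smith, \emph{Markov numbers and Lagrangian cell complexes in the complex projective plane}, Geom. Topol. 22 (2018).

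\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. 46 (1997).

\bibitem[Fo]{Fo} E. Fossati, \emph{Topological constraints for Stein fillings of tight structures on lens spaces}, arXiv:1906.09162.

\bibitem[Gi]{Gi} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000).

\bibitem[GS]{GS} M. Golla and L. Starkston, \emph{The symplectic isotopy problem for rational cuspidal curves}, arXiv:1907.06787.

\bibitem[Go]{Go} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).

\bibitem[Ho]{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem[KTZ]{KTZ} Y. Karshon, S. B. Tukachinsky and Y. Zimhony, \emph{Weinstein neighbourhood theorems for stratified subspaces}, arXiv:2507.04897.

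\bibitem[Kh]{Kh} T. Khodorovskiy, \emph{Symplectic rational blow-up}, arXiv:1303.2581.

\bibitem[LM]{LM} Y. Lekili and M. Maydanskiy, \emph{The symplectic topology of some rational homology balls}, Comment. Math. Helv. 89 (2014).

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, 3rd ed., Oxford University Press, 2017.

\bibitem[Sy]{Sy} M. Symington, \emph{Symplectic rational blowdowns}, J. Differential Geom. 50 (1998).

\bibitem[We1]{We1} A. Weinstein, \emph{Lectures on symplectic manifolds}, CBMS Regional Conference Series 29, AMS, 1977.

\bibitem[We2]{We2} A. Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. 20 (1991).

\end{thebibliography}

\end{document}
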